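\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Proof for Inverse Elastic Scattering with a Random Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the two-dimensional time-harmonic elastic wave equation with a compactly supported linear load, driven by a microlocally isotropic Gaussian source. Li and Li showed that a weighted frequency average of the squared displacement converges almost surely to a Riesz potential of the micro-correlation strength, so that one realization determines this strength. We give a short and self-contained proof of their theorem. One mean square estimate in the source region removes all multiple scattering at once. The remaining term is computed from the fact that a cylindrical wave is an approximate eigenfunction of the Laplacian. Neither the Born series nor Fourier integral operators are needed. The argument applies to bounded measurable loads and to all orders $0\le m<4$, and it corrects the constant in the limit by a factor of four.
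\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Inverse Elastic Scattering with a Random Source}{Inverse Elastic Scattering with a Random Source}

\section{Introduction}

An inverse source problem asks for the cause of a wave that is observed from a distance. Data at one frequency cannot detect non-radiating sources \cite{BC}, and so a band of frequencies is commonly used \cite{BLT}. When the source is random, the unknowns are its statistics. For elastic waves driven by white noise, these can be reconstructed from averages over many realizations \cite{BCL}.

Lassas, P\"aiv\"arinta, and Saksman \cite{LPS} found that an average over frequencies can replace the average over realizations when the covariance is a pseudo-differential operator; see also \cite{CHL}. These papers concern random potentials. Li, Helin, and Li \cite{LHL} carried the idea over to acoustic and elastic sources in a homogeneous medium, and Li and Li \cite{LL} treated elastic sources in the presence of a linear load. Later work includes attenuation \cite{LW} and far-field data in homogeneous media \cite{LLW}. Scalar equations with a deterministic potential have been studied for white noise \cite{LLM}, for microlocally isotropic sources and a $C^5$ potential \cite{LM}, and for the fractional Laplacian with the source and the potential supported apart \cite{LZ}. The purpose of this paper is to simplify the proof of the main theorem of \cite{LL}, for which we know of no other proof.

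The displacement $\bm u$ satisfies
\begin{equation}\label{a1}
\Delta^*\bm u+\omega^2\bm u-\bm M\bm u=\bm f\quad{\rm in}~\mathbb R^2,
\qquad \Delta^*:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot,
\end{equation}
where $\omega\geq1$, $\mu>0$, and $\lambda+\mu>0$. The load $\bm M$ and the source $\bm f$ are confined to a bounded domain $D$. Put
\[
c_{\rm p}=(\lambda+2\mu)^{-1/2},\qquad c_{\rm s}=\mu^{-1/2},\qquad
\kappa_\alpha=c_\alpha\omega,\quad\alpha\in\{{\rm p},{\rm s}\},
\]
so that $c_{\rm p}<c_{\rm s}$. Outside $\overline D$, the fields $\bm u_{\rm p}=-\kappa_{\rm p}^{-2}\nabla\nabla\cdot\bm u$ and $\bm u_{\rm s}=\bm u-\bm u_{\rm p}$ are subject to the Kupradze--Sommerfeld radiation condition
\begin{equation}\label{a2}
\lim_{|x|\to\infty}|x|^{1/2}\big(\partial_{|x|}\bm u_\alpha-{\rm i}\kappa_\alpha\bm u_\alpha\big)=0,\quad\alpha\in\{{\rm p},{\rm s}\}.
\end{equation}
{\em The direct problem} is to find $\bm u\in L^2_{\rm loc}(\mathbb R^2)^2$ satisfying \eqref{a1}--\eqref{a2}. {\em The inverse problem} is to recover the micro-correlation strength $\phi$, defined below, from $|\bm u|$ on a set $U$.

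\begin{assumption}\label{assu1}
The source $\bm f=(f_1,f_2)^\top$ is a real, centered, generalized Gaussian random vector field with uncorrelated components, almost surely supported in $D$. The covariance operators of $f_1$ and $f_2$ are classical pseudo-differential operators with principal symbol $\phi(x)|\xi|^{-m}$, where $0\le m<4$ and $0\le\phi\in C_0^\infty(D)$.
\end{assumption}

\begin{assumption}\label{assu2}
The set $U\subset\mathbb R^2\setminus\overline D$ is open and nonempty.
\end{assumption}

\begin{assumption}\label{assu3}
The matrix $\bm M$ is deterministic, real, symmetric, bounded, and measurable, and it vanishes outside $D$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumptions \ref{assu1}--\ref{assu3}, for each $x\in U$ we have, almost surely,
\begin{equation}\label{a3}
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+1}|\bm u(x,\omega)|^2d\omega
=a\int_{\mathbb R^2}\frac{\phi(y)}{|x-y|}dy,
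\end{equation}
where $a=\frac1{8\pi}(c_{\rm s}^{3-m}+c_{\rm p}^{3-m})$. The values of the right-hand side for $x\in U$ determine $\phi$ uniquely.
\end{theorem}

The hypotheses of \cite{LL} are a special case: there $2\le m<5/2$, $\bm M$ is $C^1$, and $D$ and $U$ satisfy further geometric conditions. The one discrepancy is the constant. The arXiv version of \cite{LL} has $\frac1{32\pi}$ in place of $\frac1{8\pi}$. With the usual normalization \eqref{b3} of symbols, which is the one used in \cite{LHL}, the correct factor is $\frac1{8\pi}$. An independent check is given after Theorem \ref{thmU0}. The correction does not affect uniqueness.

The proof in \cite{LL} expands $\bm u$ in a Born series $\bm u_0+\bm u_1+\cdots$. The limit for $\bm u_0$ is taken from \cite{LHL}, where it is derived by means of conormal distributions and several changes of variables. The tail is bounded for each realization by operator norms. Such bounds are too weak for $\bm u_1$, whose analysis as a singular oscillatory integral takes up most of \cite{LL}. We replace all of this by two observations.

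First, the Green tensor is $O((\omega|z|)^{-1/2})$, and the equation it satisfies makes it $O(\omega^{-2})$ in $H^{-2}_{\rm loc}$. Interpolation gives $\mathbb E\|\bm u_0\|^2_{L^2(D)}\lesssim\omega^{-1-3m/4}$. The Cauchy--Schwarz inequality then shows that the whole of $\bm u-\bm u_0$ is negligible. Moments of the free field in $L^2(D)$ were used in \cite{LLM,LM}, with bounds uniform in the frequency; what matters here is the rate of decay. Second, a wave $b(y)e^{{\rm i}k|x-y|}$ is an approximate eigenfunction of the Laplacian, so the covariance operator acts on it essentially as multiplication by $|k|^{-m}\phi$. This gives both the mean and the decorrelation of $|\bm u_0|^2$. The passage from decorrelation to an almost sure limit follows the strategy of \cite{LPS,CHL,LHL}. We use no result of these papers or of \cite{LL}, and the textbook facts that we need are stated where they occur.

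Section 2 fixes the notation and describes the source and the Green tensor. Section 3 solves the direct problem at every frequency $\omega\ge1$. Section 4 shows that $\bm u$ can be replaced by $\bm u_0$. Section 5 computes the limit for $\bm u_0$ and finishes the proof of Theorem \ref{main}. Section 6 contains closing remarks.

\section{Preliminaries}

The implicit constants in $\lesssim$ and $O(\cdot)$ are deterministic. They may depend on the point $x\in U$, but not on frequencies or wavenumbers unless these have been fixed. Matrices carry the Frobenius norm.

\subsection{Sobolev spaces}

Let $\hat v(\xi)=\int e^{-{\rm i}y\cdot\xi}v(y)dy$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\Lambda=(I-\Delta)^{1/2}$. The norm of $H^s=H^s(\mathbb R^2)$ is $\|v\|_s=\|\Lambda^sv\|_{L^2}$. H\"older's inequality on the Fourier side gives
\begin{equation}\label{b1}
\|v\|_{-ts}\le\|v\|_0^{1-t}\|v\|_{-s}^t,\quad 0\le t\le1.
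\end{equation}
We write $S^t$ for the class of symbols with $|\partial_y^\beta\partial_\xi^\gamma\sigma(y,\xi)|\le C_{\beta\gamma}\langle\xi\rangle^{t-|\gamma|}$. An operator with symbol in $S^t$ is bounded from $H^t$ to $L^2$ \cite[Theorem 18.1.13]{H3}.

\subsection{Generalized Gaussian random functions}

Assumption \ref{assu1} means that the variables $\langle f_j,\psi\rangle$, for $j=1,2$ and real test functions $\psi$, are real, centered, and jointly Gaussian. Extending the pairing bilinearly to complex functions, we have
\begin{equation}\label{b2}
\mathbb E\big[\langle f_j,\psi\rangle\overline{\langle f_l,\eta\rangle}\big]=\delta_{jl}\int(C_j\psi)\overline\eta\,dy,
\end{equation}
where
\begin{equation}\label{b3}
(C_j\psi)(y)=\frac1{(2\pi)^2}\int e^{{\rm i}y\cdot\xi}\sigma_j(y,\xi)\hat\psi(\xi)d\xi,
\qquad\sigma_j-\phi(y)\langle\xi\rangle^{-m}\in S^{-m-1}.
\end{equation}
The kernel of $C_j$ is supported in $\overline D\times\overline D$. Thus $\sigma_j(y,\xi)=0$ for $y\notin\overline D$, and \eqref{b2} holds for all smooth $\psi,\eta$. For $\psi=\eta=e^{{\rm i}y\cdot\xi}$ we have $C_j\psi=\sigma_j(\cdot,\xi)\psi$, whence
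\begin{equation}\label{b4}
\mathbb E|\hat{\bm f}(\xi)|^2=\sum_{j=1}^2\int\sigma_j(y,\xi)dy\lesssim\langle\xi\rangle^{-m}.
\end{equation}
In particular $\mathbb E\|\bm f\|_{-2}^2<\infty$, so $\bm f\in H^{-2}$ almost surely.

\subsection{The properties of the Green tensor}

Let $\Phi_\alpha(z)=\frac{\rm i}4H_0^{(1)}(\kappa_\alpha|z|)$. The Green tensor is $\bm G(z,\omega)=\bm G_{\rm p}+\bm G_{\rm s}$, where
\begin{equation}\label{b5}
\bm G_{\rm p}=-\omega^{-2}\nabla\nabla^\top\Phi_{\rm p},\qquad
\bm G_{\rm s}=c_{\rm s}^2\Phi_{\rm s}\bm I+\omega^{-2}\nabla\nabla^\top\Phi_{\rm s}.
\end{equation}
It is symmetric and even in $z$, and it satisfies
\begin{equation}\label{b6}
\Delta^*\bm G+\omega^2\bm G=-\delta\bm I.
\end{equation}
For $\theta\in\mathbb S^1$, define the rank one projections $\bm P_{\rm p}(\theta)=\theta\theta^\top$ and $\bm P_{\rm s}(\theta)=\bm I-\theta\theta^\top$.

\begin{lemma}\label{lemG}
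There are smooth matrix functions $\bm B_\alpha$ on $\mathbb S^1\times[0,\infty)$ such that, for $z\ne0$,
\begin{equation}\label{b7}
\bm G_\alpha(z,\omega)=\frac{e^{{\rm i}\kappa_\alpha|z|}}{(\omega|z|)^{1/2}}\bm B_\alpha\Big(\frac z{|z|},\frac1{\omega|z|}\Big),\qquad
\bm B_\alpha(\theta,0)=\frac{e^{{\rm i}\pi/4}}{\sqrt{8\pi}}c_\alpha^{3/2}\bm P_\alpha(\theta).
\end{equation}
Moreover,
\begin{equation}\label{b8}
|\bm G(z,\omega)|\lesssim(\omega|z|)^{-1/2},\quad z\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\bm G_\alpha(z,\omega)=\bm G_\alpha(\omega z,1)$, we may take $\omega=1$. Hankel's integral \cite[\S7.2]{W} states that $\frac{\rm i}4H_0^{(1)}(t)=t^{-1/2}e^{{\rm i}t}h(1/t)$ for $t>0$, where
\[
h(\tau)=\frac{e^{{\rm i}\pi/4}}{2\sqrt2\,\pi}\int_0^\infty e^{-s}s^{-1/2}\Big(1+\frac{{\rm i}s\tau}2\Big)^{-1/2}ds.
\]
The function $h$ is smooth on $[0,\infty)$, and $h(0)=e^{{\rm i}\pi/4}/\sqrt{8\pi}$. Applying $\partial_{z_j}$ to a function $|z|^{-1/2}e^{{\rm i}c|z|}b(z/|z|,1/|z|)$ with smooth $b$ preserves this form and multiplies $b(\theta,0)$ by ${\rm i}c\theta_j$. This proves \eqref{b7}, and hence \eqref{b8} for $|z|\ge1$.

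By the series for the Bessel functions, $\Phi_\alpha=(-\frac1{2\pi}+|z|^2g_\alpha)\log|z|+\tilde g_\alpha$ with smooth $g_\alpha,\tilde g_\alpha$. The terms $-\frac1{2\pi}\log|z|$ cancel in $\Phi_{\rm s}-\Phi_{\rm p}$. Hence $|\bm G|\lesssim1+|\log|z||\lesssim|z|^{-1/2}$ for $|z|\le1$.
\end{proof}

\section{The direct scattering problem}

The integral in \eqref{a3} starts at $\omega=1$, so we need solvability at all frequencies and not only at high ones.

Recall the classical fact that, for a compactly supported distribution $\bm g$, the only solution of $\Delta^*\bm v+\omega^2\bm v=\bm g$ satisfying \eqref{a2} is $\bm v=-\bm G*\bm g$. Indeed, the two parts of the difference of two solutions are entire radiating solutions of Helmholtz equations, and so they vanish \cite{CK}. By elliptic regularity, $\bm v\in H^{s+2}_{\rm loc}$ if $\bm g\in H^s$. Therefore \eqref{a1}--\eqref{a2} is equivalent to the Lippmann--Schwinger equation
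\begin{equation}\label{c1}
\bm u=\bm u_0-\bm G*(\bm M\bm u),\qquad\bm u_0:=-\bm G*\bm f,
\end{equation}
and almost surely $\bm u_0\in L^2_{\rm loc}$ for all $\omega$. It suffices to solve \eqref{c1} on $D$, where it reads $(I+K_\omega)\bm u=\bm u_0$ with $K_\omega\bm v=\bm G*(\bm M\bm v)|_D$.

Uniqueness rests on the next lemma. It applies the Carleman--H\"ormander inequality for $\overline\partial$ \cite{H1} twice; see \cite{E} for much stronger unique continuation results for planar elasticity.

\begin{lemma}\label{lemC}
Let $\tau>0$ and $\rho(y)=e^{\tau|y|^2}$. Every compactly supported $\bm v\in H^2(\mathbb R^2)^2$ satisfies $8\tau\mu\|\rho\bm v\|_0\le\|\rho\Delta^*\bm v\|_0$.
\end{lemma}

\begin{proof}
Let $\partial_\pm=\partial_1\pm{\rm i}\partial_2$. The operator $L=\rho\partial_\pm\rho^{-1}=\partial_\pm-2\tau(y_1\pm{\rm i}y_2)$ satisfies $L^*L-LL^*=8\tau$. Hence $\sqrt{8\tau}\|\rho w\|_0\le\|\rho\partial_\pm w\|_0$ for compactly supported $w\in H^1$.

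We may assume that $\bm v$ is real. Put $w=v_1+{\rm i}v_2$ and $q=(\lambda+2\mu)\,{\rm div}\,\bm v+{\rm i}\mu\,{\rm curl}\,\bm v$, where ${\rm curl}\,\bm v=\partial_1v_2-\partial_2v_1$. Then
\[
\partial_-w={\rm div}\,\bm v+{\rm i}\,{\rm curl}\,\bm v,\qquad
\mu|\partial_-w|\le|q|,\qquad
\partial_+q=(\Delta^*\bm v)_1+{\rm i}(\Delta^*\bm v)_2.
\]
Apply the inequality first to $w$ and then to $q$.
\end{proof}

\begin{theorem}\label{thmD}
The operator $I+K_\omega$ is invertible on $L^2(D)^2$ for every $\omega\ge1$, and its inverse is continuous in $\omega$ and uniformly bounded. Consequently, almost surely, the direct problem has a unique solution for all $\omega\geq1$, and
\begin{equation}\label{c2}
\|\bm u(\cdot,\omega)\|_{L^2(D)}\lesssim\|\bm u_0(\cdot,\omega)\|_{L^2(D)}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{b8}, $K_\omega$ is a Hilbert--Schmidt operator of norm $O(\omega^{-1/2})$. By dominated convergence it is norm continuous in $\omega$. In view of the Fredholm alternative, we only have to prove that $I+K_\omega$ is injective for each fixed $\omega$.

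Let $\bm v+K_\omega\bm v=0$. Put $\bm g=\bm M\bm v$ and extend $\bm v$ to $\mathbb R^2$ by $\bm v=-\bm G*\bm g\in H^2_{\rm loc}$. Since $\bm M$ is real and symmetric, $\int\overline{\bm g}\cdot\bm v\,dy$ is real. Inserting ${\rm Im}\,\Phi_\alpha(z)=\frac14J_0(\kappa_\alpha|z|)=\frac1{8\pi}\int_{\mathbb S^1}e^{{\rm i}\kappa_\alpha\theta\cdot z}d\theta$ into \eqref{b5}, we get
\[
0={\rm Im}\int\overline{\bm g}\cdot(\bm G*\bm g)dy
=\frac1{8\pi}\sum_\alpha c_\alpha^2\int_{\mathbb S^1}|\bm P_\alpha(\theta)\hat{\bm g}(\kappa_\alpha\theta)|^2d\theta.
\]
By \eqref{b7}, as $R\to\infty$,
\[
(\bm G_\alpha*\bm g)(R\theta)=(\omega R)^{-1/2}e^{{\rm i}\kappa_\alpha R}\bm B_\alpha(\theta,0)\hat{\bm g}(\kappa_\alpha\theta)+O(R^{-3/2}),
\]
and we have just seen that the first term vanishes. Rellich's lemma \cite{CK} says that a solution of the Helmholtz equation outside a disk is zero there if it is $o(R^{-1/2})$. Applied to $\bm G_{\rm p}*\bm g$ and $\bm G_{\rm s}*\bm g$, it shows that $\bm v$ has compact support. Finally, $\Delta^*\bm v=(\bm M-\omega^2\bm I)\bm v$, so Lemma \ref{lemC} with large $\tau$ gives $\bm v=0$.
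\end{proof}

Tested against any function in $C_0^\infty(D)$, the field $\bm u_0$ is continuous in $\omega$ and measurable in the realization. Hence $\bm u_0$ and $\bm u$ are jointly measurable as $L^2(D)^2$-valued functions. This justifies the uses of Fubini's theorem below.

\section{Born approximation}

In this section we show that the load does not contribute to the limit \eqref{a3}. The following estimate is the key step.

\begin{lemma}\label{lemB}
For $\omega\ge1$, we have $\mathbb E\|\bm u_0(\cdot,\omega)\|_{L^2(D)}^2\lesssim\omega^{-1-3m/4}$.
\end{lemma}

\begin{proof}
Choose $\zeta,\tilde\zeta\in C_0^\infty(\mathbb R^2)$ with $\zeta=1$ near $\{|z|\le{\rm diam}\,D\}$ and $\tilde\zeta=1$ near ${\rm supp}\,\zeta$. Let $\bm\Gamma=\zeta\bm G(\cdot,\omega)$. Then $\bm u_0=-\bm\Gamma*\bm f$ in $D$, so Plancherel's theorem and \eqref{b4} yield
\[
\mathbb E\|\bm u_0\|_{L^2(D)}^2\le\frac1{(2\pi)^2}\int|\hat{\bm\Gamma}(\xi)|^2\,\mathbb E|\hat{\bm f}(\xi)|^2d\xi\lesssim\|\bm\Gamma\|_{-m/2}^2.
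\]
By \eqref{b8}, both $\|\bm\Gamma\|_0$ and $\|\tilde\zeta\bm G\|_0$ are $O(\omega^{-1/2})$. By \eqref{b6},
\[
\omega^2\bm\Gamma=-\delta\bm I-\zeta\Delta^*(\tilde\zeta\bm G).
\]
Since $\delta\in H^{-2}$, it follows that $\|\bm\Gamma\|_{-2}\lesssim\omega^{-2}$. Now \eqref{b1} with $s=2$ and $t=m/4$ gives $\|\bm\Gamma\|_{-m/2}^2\lesssim\omega^{-(1-m/4)}\omega^{-m}$.
\end{proof}

\begin{theorem}\label{thmB}
For each $x\in U$, almost surely,
\[
\lim_{Q\to\infty}\frac1Q\int_1^Q\omega^{m+1}|\bm u(x,\omega)-\bm u_0(x,\omega)|^2d\omega=0.
\]
\end{theorem}

\begin{proof}
Let $F(\omega)=\omega^m|\bm u(x,\omega)-\bm u_0(x,\omega)|^2$. We apply the Cauchy--Schwarz inequality in \eqref{c1} and use \eqref{b8} and \eqref{c2}:
\[
F(\omega)\lesssim\omega^m\|\bm G(x-\cdot,\omega)\|^2_{L^2(D)}\|\bm u\|^2_{L^2(D)}\lesssim\omega^{m-1}\|\bm u_0\|^2_{L^2(D)}.
\]
By Lemma \ref{lemB}, $\mathbb EF(\omega)\lesssim\omega^{m/4-2}$, which is integrable on $[1,\infty)$ because $m<4$. Thus $\int_1^\infty F\,d\omega<\infty$ almost surely. As in \cite{LL}, dominated convergence then gives $\int_1^Q(\omega/Q)F(\omega)d\omega\to0$.
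\end{proof}

\section{The analysis of $\bm u_0(x,\omega)$}

Fix $x\in U$ and write $r=r(y)=|x-y|$. Choose $\chi\in C_0^\infty(\mathbb R^2\setminus\{x\})$ equal to one near $\overline D$. By an {\em amplitude} we mean a smooth function of $y$ supported in ${\rm supp}\,\chi$. It may depend on parameters, provided that each of its $y$-derivatives is bounded uniformly in them. The estimates below are then uniform as well. The letters $k,l$ denote real numbers of either sign with $|k|,|l|\ge c_{\rm p}$.

The first lemma is the leading term of the standard expansion of a pseudo-differential operator acting on an oscillatory function \cite[Chapter VIII]{T}. Since $|\nabla r|=1$, it has a direct proof.

\begin{lemma}\label{lemW}
For any amplitude $b$ and $j=1,2$,
\[
\big\|(C_j-|k|^{-m}\phi)(be^{{\rm i}kr})\big\|_0\lesssim|k|^{-m-1}.
\]
\end{lemma}

\begin{proof}
Integrating by parts $N$ times with $e^{{\rm i}kr}=({\rm i}k)^{-1}\nabla r\cdot\nabla e^{{\rm i}kr}$, we get $|\int be^{{\rm i}kr}\psi\,dy|\lesssim|k|^{-N}\|\psi\|_N$. By duality and \eqref{b1},
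\begin{equation}\label{e1}
\|be^{{\rm i}kr}\|_{-s}\lesssim|k|^{-s},\quad s\ge0.
\end{equation}
According to \eqref{b3}, $C_j-\phi\Lambda^{-m}$ maps $H^{-m-1}$ to $L^2$. By \eqref{e1}, we may therefore replace $C_j$ by $\phi\Lambda^{-m}$. Next,
\[
(\Lambda^2-k^2)(be^{{\rm i}kr})=k\tilde be^{{\rm i}kr},\qquad
\tilde b=k^{-1}(b-\Delta b)-2{\rm i}\nabla r\cdot\nabla b-{\rm i}b\Delta r,
\]
and $\tilde b$ is again an amplitude. The mean value theorem for $t\mapsto t^{-m/2}$ gives
\[
\big|\langle\xi\rangle^{-m}-|k|^{-m}\big|\le\frac m2\big(\langle\xi\rangle^{-m-2}+|k|^{-m-2}\big)\big|\langle\xi\rangle^2-k^2\big|.
\]
Hence, using \eqref{e1} once more,
\[
\|(\Lambda^{-m}-|k|^{-m})(be^{{\rm i}kr})\|_0\lesssim|k|\big(\|\tilde be^{{\rm i}kr}\|_{-m-2}+|k|^{-m-2}\|\tilde b\|_0\big)\lesssim|k|^{-m-1},
\]
which proves the lemma.
\end{proof}

For a pair of amplitudes $\bm b=(b_1,b_2)$, define
\[
Z_k(\bm b)=|k|^{m/2}\sum_{j=1}^2\langle f_j,b_je^{{\rm i}kr}\rangle.
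\]

\begin{lemma}\label{lemZ}
For any such pairs $\bm b$ and $\bm b'$,
\begin{align}
\mathbb E|Z_k(\bm b)|^2&=\int\phi|\bm b|^2dy+O(|k|^{-1}),\label{e2}\\
\big|\mathbb E\big[Z_k(\bm b)\overline{Z_l(\bm b')}\big]\big|&\lesssim(1+|k-l|)^{-1}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
By symmetry we may assume that $|l|\le|k|$. By \eqref{b2} and Lemma \ref{lemW},
\[
\mathbb E\big[Z_k(\bm b)\overline{Z_l(\bm b')}\big]=\Big|\frac lk\Big|^{m/2}\Big(\int\phi\,\bm b\cdot\overline{\bm b'}\,e^{{\rm i}(k-l)r}dy+O(|k|^{-1})\Big).
\]
This contains \eqref{e2}. The integral is bounded, and one integration by parts shows that it is $O(|k-l|^{-1})$. Since $1+|k-l|\lesssim|k|$, we obtain \eqref{e3}.
\end{proof}

\begin{theorem}\label{thmU0}
For each $x\in U$, almost surely,
\[
\lim_{Q\to\infty}\frac1Q\int_1^Q\omega^{m+1}|\bm u_0(x,\omega)|^2d\omega=T(x):=a\int_{\mathbb R^2}\frac{\phi(y)}{|x-y|}dy.
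\]
\end{theorem}

\begin{proof}
Let $\bm X(\omega)=\omega^{(m+1)/2}\bm u_0(x,\omega)$. By \eqref{b7}, its components are exactly
\[
X_j(\omega)=-Z_{c_{\rm p}\omega}(\bm b_{{\rm p},j})-Z_{c_{\rm s}\omega}(\bm b_{{\rm s},j}),
\]
where $\bm b_{\alpha,j}$ is the $j$th row of the matrix
\[
c_\alpha^{-m/2}\chi(y)\,r^{-1/2}\bm B_\alpha\Big(\frac{x-y}r,\frac1{\omega r}\Big).
\]
The entries are smooth functions of $(y,1/\omega)\in\mathbb R^2\times[0,1]$, so they are amplitudes.

We first compute the mean. Since $|\bm P_\alpha|=1$, the sum $\sum_j|\bm b_{\alpha,j}|^2$ tends to $c_\alpha^{3-m}/(8\pi r)$ uniformly on $D$ as $\omega\to\infty$. The cross terms between ${\rm p}$ and ${\rm s}$ in $\mathbb E|\bm X(\omega)|^2$ are $O(\omega^{-1})$ by \eqref{e3}, because $c_{\rm p}\ne c_{\rm s}$. Thus \eqref{e2} shows that $\mathbb E|\bm X(\omega)|^2$ is bounded and tends to $T(x)$. With $S(Q)=\int_1^Q|\bm X(\omega)|^2d\omega$, we get $\mathbb ES(Q)/Q\to T(x)$.

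Next we bound the variance. For centered, jointly Gaussian complex variables $Y,Y'$, Isserlis' formula for fourth moments reads
\[
{\rm Cov}(|Y|^2,|Y'|^2)=|\mathbb E[Y\overline{Y'}]|^2+|\mathbb E[YY']|^2.
\]
As $\bm f$ is real, $Z_l(\bm b')=\overline{Z_{-l}(\overline{\bm b'})}$. For $k,l>0$, \eqref{e3} therefore also gives
\[
|\mathbb E[Z_k(\bm b)Z_l(\bm b')]|\lesssim(1+k+l)^{-1}\le(1+|k-l|)^{-1}.
\]
Consequently,
\[
{\rm Var}\,S(Q)\lesssim\sum_{\alpha,\beta\in\{{\rm p},{\rm s}\}}\int_1^Q\int_{\mathbb R}\frac{d\omega'\,d\omega}{(1+|c_\alpha\omega-c_\beta\omega'|)^2}\lesssim Q.
\]
It follows that $\sum_n{\rm Var}(S(n^2)/n^2)<\infty$, and so $S(n^2)/n^2\to T(x)$ almost surely. Since $S$ is nondecreasing and $(n+1)^2/n^2\to1$, we conclude that $S(Q)/Q\to T(x)$ almost surely.
\end{proof}

The numerical factor in $a$ can be checked without any symbol calculus. Let $f_j=\sqrt\phi\,\dot W_j$ with independent white noises $\dot W_j$, so that $m=0$. The It\^o isometry and \eqref{b7} give
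\[
\omega\,\mathbb E|\bm u_0(x,\omega)|^2=\omega\int|\bm G(x-y,\omega)|^2\phi(y)dy\to\frac{c_{\rm s}^3+c_{\rm p}^3}{8\pi}\int\frac{\phi(y)}{|x-y|}dy.
\]
The same factor $\frac1{8\pi}$ occurs in the two-dimensional far-field formulas of \cite{LLW}.

We can now prove Theorem \ref{main}. Its second assertion is the classical uniqueness theorem for Riesz potentials \cite{R}, for which we include the standard argument by harmonic extension.

\begin{proof}
Formula \eqref{a3} follows from Theorems \ref{thmB} and \ref{thmU0} by the triangle inequality in $L^2((1,Q),Q^{-1}\omega^{m+1}d\omega)$.

Suppose that two strengths give the same right-hand side on $U$, and let $\psi\in C_0^\infty(D)$ be their difference. The Newtonian potential
\[
V(x,t)=\int_{\mathbb R^2}\frac{\psi(y)}{(|x-y|^2+t^2)^{1/2}}dy
\]
satisfies $-\Delta V=4\pi\psi(x)\delta(t)$ in $\mathbb R^3$. It is therefore harmonic, hence analytic, in the connected open set $\mathbb R^3\setminus(\overline D\times\{0\})$. On $U\times\{0\}$ we have $V=0$ by assumption, and $\partial_tV=0$ because $V$ is even in $t$. Since $\partial_t^2V=-\Delta_xV$, all derivatives of $V$ vanish on $U\times\{0\}$. Thus $V=0$ almost everywhere in $\mathbb R^3$, and $\psi=0$.

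Finally, with probability one, \eqref{a3} holds simultaneously on a countable dense subset of $U$. Its right-hand side is continuous in $x$, so a single realization determines $\phi$.
\end{proof}

\section{Conclusion}

We have given a short proof that one realization of a microlocally isotropic Gaussian source determines its micro-correlation strength in two-dimensional elasticity with a linear load. Taking the expectation before estimating the multiple scattering makes it unnecessary to examine individual Born terms. It also removes the smoothness of the load and the convexity of the measurement domain from the hypotheses. The load need not be known, since it does not appear in \eqref{a3}. The restriction $m<4$ enters only in Section 4, and we do not claim that it is sharp. The bound \eqref{b8} is special to the plane: in three dimensions the Green tensor does not decay with the frequency, and a resolvent estimate would have to take its place.

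\end{document}
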